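\documentclass[12pt]{amsart}

\title[An elementary proof of a theorem on nef reductions]{An elementary proof of Matsushita's theorem on nef reductions of irreducible symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{{\sc Theorem}}[section]
\newtheorem{defn}[thm]{{\sc Definition}}
\newtheorem{claim}[thm]{{\sc Claim}}
\newtheorem{prob}[thm]{{\sc Problem}}
\newtheorem{defnprop}[thm]{{\sc Definition--Theorem}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{{\sc Remark}}
\newtheorem{say}[thm]{}

\begin{document}

\begin{abstract}
 Matsushita showed that a nef divisor on a projective irreducible
 symplectic manifold is semiample if its nef dimension is not maximal.
 We prove this by writing down a free linear system. The argument is a
 computation of intersection numbers of divisors. It uses no vanishing
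 theorem, no base point free theorem and no description of the
 pseudo-effective cone.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\mathbb{C}$, and we first recall two notions.

\begin{defn}
 An irreducible symplectic manifold is a simply connected compact
 K\"ahler manifold $X$ such that $H^0(X,\Omega_X^2)$ is spanned by a
 symplectic form $\omega$. We write $\dim X=2m$.
\end{defn}

\begin{defn}
 A Lagrangian fibration of $X$ is a morphism with connected fibres onto a
 normal variety, such that a general fibre $F$ has dimension $m$ and
 $\omega|_F=0$.
\end{defn}

On a $K3$ surface, a non-trivial nef divisor of square zero is a multiple
of the fibre class of an elliptic fibration. In higher dimensions the
Beauville--Bogomolov--Fujiki form $q$ replaces the intersection form, and
Hassett--Tschinkel, Huybrechts and Sawon asked for the analogous statement.

\begin{prob}\label{syz}
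 Let $L$ be a non-trivial nef divisor on $X$ with $q(L)=0$. Does some
 multiple of $L$ define a Lagrangian fibration?
\end{prob}

Matsushita answered this under a hypothesis on the following invariant.

\begin{defnprop}[{\cite[Theorem 2.1, Definition 2.7]{eight}}]\label{reduction}
 A nef divisor $L$ on a normal projective variety $X$ has a nef reduction.
 This is a dominant rational map $f\colon X\dashrightarrow S$, unique up
 to birational equivalence of $S$, with the following properties.
 \begin{enumerate}
  \item It restricts to a proper morphism with connected fibres between
        dense open subsets of $X$ and $S$.
  \item $L$ is numerically trivial on all compact fibres of dimension
        $\dim X-\dim S$.
  \item $L$ has positive degree on each irreducible curve which contains
        a very general point and is not contracted by $f$.
 \end{enumerate}
 The number $n(L):=\dim S$ is called the nef dimension of $L$.
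\end{defnprop}

The purpose of this note is to give an elementary proof of his result.

\begin{thm}[Matsushita \cite{matsushita}]\label{main}
 Let $L$ be a non-trivial nef divisor on a projective irreducible
 symplectic manifold $X$. If $n(L)<\dim X$, then $|ML|$ is free for some
 positive integer $M$.
\end{thm}

The idea is as follows. Let $d$ be the dimension of a general fibre $F$ of
the nef reduction, and let $\Lambda$ be the intersection of $d+1$ general
members of a very ample linear system $|A|$. The fibres which meet
$\Lambda$ sweep out a divisor. There is a number $t$ with
$(A-tL)^{m+1}=0$. Once we know that $d=m$, this one relation shows both
that these divisors have no common point and that they are proportional
to $L$.

\begin{remark}
 The proof also gives $n(L)=m$ and an explicit $M$. Put
 $$
  \lambda=\frac{(m+1)\,q(A)\,(A^m.F)}{2\,q(A,L)} .
 $$
 Then we may take $M=e\lambda$, where $e$ is any positive integer for
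 which $e\lambda$ is an integer. The Stein factorization of the morphism
 given by $|ML|$ is a Lagrangian fibration by \cite{fibre}.
\end{remark}

\begin{remark}
 The proof in \cite{matsushita} shows that $L$ is abundant, and it rests
 on two deep results. The first is Huybrechts' theorem that the positive
 cone of $q$ consists of big classes \cite[Theorem 4.3]{boucksom}, which
 depends on the analytic work of Demailly and P\u{a}un. The second is
 Kawamata's semiampleness theorem for nef and abundant divisors
 \cite{kawamata,fujino}. We use neither. Solutions of Problem \ref{syz} in
 general have recently been given in the preprints
 \cite{engelmauri,openai}. They imply Theorem \ref{main}, but they go
 through degenerations of Ricci-flat metrics, special Lagrangian tori and
 the deformation invariance of semiampleness. Our proof is independent of
 them. Besides Definition--Theorem \ref{reduction} and basic intersection
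 theory, it needs only the classical facts listed in \ref{facts}.
\end{remark}

\begin{remark}
 Several ingredients have earlier sources. The divisors swept out by
 fibres are the incidence divisors of the theory of Chow forms
 \cite{chow}. Cycle spaces were applied to almost holomorphic Lagrangian
 fibrations in \cite{glr}. The first half of the proof of Claim
 \ref{same} is the index theorem argument over a curve from
 \cite[Section 2.4]{eight}; see \cite{lehmann} for general descent results
 of this kind. In \cite{hm}, the relation $\alpha^{m+1}=0$ is used to
 bound the dimension of the base of a holomorphic fibration. Equation
 \eqref{rankone} below is a cohomological form of the known fact that
 $H^2(X,\mathbb{Q})$ restricts with rank one to a smooth fibre of a
 Lagrangian fibration; see \cite[Section 2]{hm}.
\end{remark}

\section{Proof of Theorem \ref{main}}

\begin{say}\label{facts}
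 We use two facts about the cohomology of $X$.
 \begin{enumerate}
  \item[(a)] The form $q$ on $H^2(X,\mathbb{C})$ is non-degenerate and
   defined over $\mathbb{Q}$. It is positive on K\"ahler classes and has
   signature $(1,h^{1,1}-1)$ on $H^{1,1}(X,\mathbb{R})$. There is a
   constant $c>0$ such that $\int_X\alpha^{2m}=c\,q(\alpha)^m$ for all
   $\alpha$. See \cite[Th\'eor\`eme 5]{beauville} and
   \cite[Theorem 4.7]{fujiki}.
  \item[(b)] If $\alpha\in H^2(X,\mathbb{C})$ and $q(\alpha)=0$, then
   $\alpha^{m+1}=0$. See \cite{bogomolov,verbitsky}.
 \end{enumerate}
 Fact (b) is immediate from the local Torelli theorem: the classes of the
 symplectic forms on small deformations of $X$ fill an open subset of the
 irreducible quadric $q=0$, and their $(m+1)$-st powers vanish.

 We also use two standard forms of the Hodge index theorem. Let $V$ be an
 irreducible projective variety of dimension $k\ge2$, not necessarily
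 normal.
 \begin{enumerate}
  \item[(c)] Let $H$ be ample and $N$ a $\mathbb{Q}$-Cartier divisor on
   $V$. If $N.H^{k-1}=0$ and $N^2.H^{k-2}\ge0$, then $N\equiv0$. (The index
   theorem on a surface section gives $N^2.H^{k-2}=0$, and then
   \cite[Theorem 9.6.3]{kleiman} applies.)
  \item[(d)] Let $1\le r\le k$, let $P,Q,B_1,\dots,B_{k-r}$ be nef divisors
   on $V$, and put $s_j=P^{r-j}Q^jB_1\cdots B_{k-r}$. Then
   $s_1^r\ge s_0^{r-1}s_r$. This is the Khovanskii--Teissier inequality
   \cite[Section 1.6]{lazarsfeld}.
 \end{enumerate}
\end{say}

\begin{say}\label{setup}
 Fix a very ample divisor $A$ on $X$. As $X$ is simply connected,
 numerical and linear equivalence of divisors on $X$ agree. In particular
 the class of $L$ is a non-zero limit of K\"ahler classes, so $q(A,L)>0$
 by (a).

 Restrict the nef reduction to a smooth proper morphism
 $f\colon U\to S^\circ$ with connected fibres, where $U\subset X$ is open
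 and dense and $S^\circ$ is smooth. The fibres have dimension
 $d=2m-n(L)\ge1$, and $L$ is numerically trivial on them. Let $F$ be one
 of them. Put
 $$
  R^\circ=U\times_{S^\circ}U,\qquad
  R=\overline{R^\circ}\subset X\times X,\qquad
  R_x=\{y\in X\mid (x,y)\in R\}.
 $$
 The variety $R$ is irreducible of dimension $2m+d$, and it is invariant
 under exchange of the two factors. Being proper over $U$, the set
 $R^\circ$ is closed in $U\times X$. Hence for $x\in U$ the set $R_x$ is
 the fibre of $f$ through $x$.

 Let $p_1,p_2\colon R\to X$ be the projections. For a class $\xi$ on $X$
 we write $\xi_i=p_i^*\xi$. If $\xi$ is a product of $2m$ divisors and
 $\eta$ is a product of $d$ divisors, the projection formula for $p_1$
 gives
 \begin{equation}\label{product}
  \int_R\xi_1\eta_2=(\eta.F)\int_X\xi .
 \end{equation}
\end{say}

\begin{claim}\label{same}
 $L_1\equiv L_2$ on $R$.
\end{claim}

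\begin{proof}
 Let $(u_1,u_2)\colon C\to R$ be the normalization of an irreducible curve
 which meets $R^\circ$. Let $Z\subset C\times X$ be the closure of
 $u_1^{-1}(U)\times_{S^\circ}U$. It is irreducible of dimension $d+1$. A
 general fibre $G$ of $Z\to C$ is a fibre of $f$, and the graphs of $u_1$
 and $u_2$ are sections of $Z\to C$. Let $L_Z$ be the pull-back of $L$ to
 $Z$, let $H$ be ample on $Z$, and choose $a\in\mathbb{Q}$ with
 $(L_Z-aG).H^d=0$. Both $L_Z$ and $G$ are numerically trivial on $G$, and
 $L_Z$ is nef, so
 $$
  (L_Z-aG)^2.H^{d-1}=L_Z^2.H^{d-1}\ge0 .
 $$
 By (c) we have $L_Z\equiv aG$. Intersecting with the two sections, we get
 $\deg u_1^*L=a=\deg u_2^*L$.

 Thus $N=L_1-L_2$ has degree zero on every irreducible curve which meets
 $R^\circ$. This includes all components of a curve cut out by general
 very ample divisors of $R$. By linearity, $N$ has zero intersection with
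 every product of $\dim R-1$ Cartier divisors. Hence $N\equiv0$ by (c).
\end{proof}

From now on we interchange $L_1$ and $L_2$ freely in intersection numbers.

\begin{claim}\label{bound}
 We have $q(L)=0$, and $\dim R_x\le m$ for every $x\in X$.
\end{claim}

\begin{proof}
 By \eqref{product} and since $2m+d>\dim X$,
 $$
  (A^d.F)(L^{2m})=\int_RL_1^{2m}A_2^d=\int_RL_2^{2m}A_2^d=0 .
 $$
 So $q(L)=0$ by (a). The positive rational number $t=q(A)/(2q(A,L))$ then
 satisfies $q(A-tL)=0$, and (b) gives
 \begin{equation}\label{relation}
  (A-tL)^{m+1}=0 .
 \end{equation}
 Let $V$ be an irreducible component of $R_x$ and $k$ its dimension. Since
 $L_1$ is trivial on $\{x\}\times V$, Claim \ref{same} shows that
 $L|_V\equiv0$. Therefore $(A-tL)^k.V=A^k.V>0$, and \eqref{relation}
 forces $k\le m$.
\end{proof}

\begin{say}\label{incidence}
 We now construct the linear system. Take $d+1$ general members of $|A|$
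 and let $\Lambda$ be their intersection. Their pull-backs by $p_2$
 intersect properly in an effective cycle of dimension $2m-1$ on $R$. Its
 push-forward by $p_1$ is an effective divisor $D_\Lambda$ on $X$, and
 $$
  \operatorname{Supp}D_\Lambda\subset
  \{x\in X\mid R_x\cap\Lambda\ne\emptyset\}.
 $$
 Push-forward preserves rational equivalence, so all the $D_\Lambda$
 belong to one linear system $|D|$. For a product $\xi$ of $2m-1$ divisors
 we have
 \begin{equation}\label{class}
  \xi.D=\int_R\xi_1A_2^{d+1}.
 \end{equation}
 A general $\Lambda$ misses any given closed set of dimension at most $d$.
 This has two consequences.
 \begin{enumerate}
  \item[(i)] $D|_F$ is trivial, because $R_x=F$ for all $x\in F$.
  \item[(ii)] If $\dim R_x\le d$, then $x$ is not a base point of $|D|$.
 \end{enumerate}
\end{say}

\begin{claim}\label{half}
 $d=m$.
\end{claim}

\begin{proof}
 Claim \ref{bound} gives $d\le m$. Suppose that $r=m-d\ge1$, and put
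 $$
  s_j=\int_RL_1^mA_1^{m-j}A_2^{d+j}\qquad(0\le j\le r).
 $$
 Comparing the coefficients of $z^m$ in
 $(A+zL)^{2m}=c\,(q(A)+2z\,q(A,L))^m$, we see that $L^m.A^m>0$. Hence
 $s_0>0$ by \eqref{product}. Exchanging the two factors gives $s_r=s_0$.
 So $s_1>0$ by (d).

 The map $\alpha\mapsto\alpha^{m+1}$ vanishes on the quadric $q=0$, which
 is smooth at $L$. Differentiating at $L$, we get $L^m\beta=0$ whenever
 $q(L,\beta)=0$. In particular
 \begin{equation}\label{rankone}
  L^mD=\mu L^mA,\qquad\text{where }\mu=q(L,D)/q(L,A).
 \end{equation}
 We pull this back by $p_2$, and then use \eqref{product} and
 \ref{incidence}\,(i):
 \begin{align*}
  \mu s_0&=\int_RL_2^mA_1^mA_2^{d-1}D_2=\int_RL_1^mA_1^mA_2^{d-1}D_2\\
         &=(A^{d-1}.D.F)(L^m.A^m)=0 .
 \end{align*}
 Thus $\mu=0$. Now \eqref{class} and \eqref{rankone} give
 $s_1=L^m.A^{m-1}.D=0$, which contradicts $s_1>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
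 By Claims \ref{bound} and \ref{half}, every $R_x$ has dimension at most
 $d$. So $|D|$ is free by \ref{incidence}\,(ii).

 It remains to compare $D$ with $L$. Let $\xi$ be a product of $2m-1$
 divisors on $X$. Pull \eqref{relation} back by $p_2$, replace $L_2$ by
 $L_1$, and multiply by $\xi_1$. Since $\xi L^2=0$ for reasons of
 dimension, only two terms of the binomial expansion remain. By
 \eqref{class} and \eqref{product},
 $$
  0=\int_R\xi_1(A_2-tL_1)^{m+1}=\xi.D-(m+1)\,t\,(A^m.F)\,(\xi.L).
 $$
 Hence $D\equiv\lambda L$ by (c), where $\lambda=(m+1)\,t\,(A^m.F)$ is a
 positive rational number. Choose a positive integer $e$ such that
 $M=e\lambda$ is an integer. Then $ML\sim eD$ by \ref{setup}, and so
 $|ML|$ is free.
\end{proof}

\begin{thebibliography}{99}

\bibitem{eight}
Th.~Bauer, F.~Campana, Th.~Eckl, S.~Kebekus, Th.~Peternell, S.~Rams,
T.~Szemberg and L.~Wotzlaw,
\emph{A reduction map for nef line bundles},
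Complex geometry (G\"ottingen, 2000), Springer, 2002, 27--36.

\bibitem{beauville}
A.~Beauville,
\emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle},
J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem{bogomolov}
F.~Bogomolov,
\emph{On the cohomology ring of a simple hyperk\"ahler manifold (on the results of Verbitsky)},
Geom. Funct. Anal. \textbf{6} (1996), 612--618.

\bibitem{boucksom}
S.~Boucksom,
\emph{Divisorial Zariski decompositions on compact complex manifolds},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 45--76.

\bibitem{chow}
W.-L.~Chow and B.~L.~van der Waerden,
\emph{Zur algebraischen Geometrie IX},
Math. Ann. \textbf{113} (1937), 692--704.

\bibitem{engelmauri}
P.~Engel and M.~Mauri,
\emph{Hyperk\"ahler SYZ conjecture},
arXiv:2610.12277.

\bibitem{fujiki}
A.~Fujiki,
\emph{On the de Rham cohomology group of a compact K\"ahler symplectic manifold},
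Algebraic geometry (Sendai, 1985), Adv. Stud. Pure Math. \textbf{10} (1987), 105--165.

\bibitem{fujino}
O.~Fujino,
\emph{On Kawamata's theorem},
Classification of algebraic varieties, Eur. Math. Soc., 2011, 305--315.

\bibitem{glr}
D.~Greb, C.~Lehn and S.~Rollenske,
\emph{Lagrangian fibrations on hyperk\"ahler manifolds---on a question of Beauville},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013), 375--403.

\bibitem{hm}
D.~Huybrechts and M.~Mauri,
\emph{Lagrangian fibrations},
Milan J. Math. \textbf{90} (2022), 459--483.

\bibitem{kawamata}
Y.~Kawamata,
\emph{Pluricanonical systems on minimal algebraic varieties},
Invent. Math. \textbf{79} (1985), 567--588.

\bibitem{kleiman}
S.~Kleiman,
\emph{The Picard scheme},
Fundamental algebraic geometry, Math. Surveys Monogr. \textbf{123},
Amer. Math. Soc., 2005, 235--321.

\bibitem{lazarsfeld}
R.~Lazarsfeld,
\emph{Positivity in algebraic geometry I},
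Springer, 2004.

\bibitem{lehmann}
B.~Lehmann,
\emph{Numerical triviality and pullbacks},
arXiv:1109.4382.

\bibitem{fibre}
D.~Matsushita,
\emph{On fibre space structures of a projective irreducible symplectic manifold},
Topology \textbf{38} (1999), 79--83; Addendum, Topology \textbf{40} (2001), 431--432.

\bibitem{matsushita}
D.~Matsushita,
\emph{On nef reductions of projective irreducible symplectic manifolds},
arXiv:math/0601114.

\bibitem{openai}
OpenAI,
\emph{The strong hyperk\"ahler SYZ conjecture},
preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{verbitsky}
M.~Verbitsky,
\emph{Cohomology of compact hyperk\"ahler manifolds and its applications},
Geom. Funct. Anal. \textbf{6} (1996), 601--611.

\end{thebibliography}

\end{document}
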